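\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[top=2.5cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}

\title{A short existence proof for closed non-planar $p$-elasticae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-elastica, closed curve, torus knot, Poincar\'e--Miranda theorem}
\subjclass[2020]{49Q10 and 53A04}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Gruen's theorem that, for every $p\in(1,\infty)$ and all coprime integers $m>2n>0$, the $(n,m)$-torus knot is realized by an analytic closed non-planar $p$-elastica on an embedded torus of revolution. The curves are parameterized by an angle instead of arclength. This turns the two closedness conditions into integrals of analytic functions over a fixed interval, and the Poincar\'e--Miranda theorem solves them simultaneously.
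\end{abstract}

\maketitle

\section{Introduction}

Euler's elasticae are the critical points of the total squared curvature among curves of given length; see \cite{Miura} for a recent account. Replacing the square by a power $p\in(1,\infty)$ leads to the \textit{$p$-bending energy}
\[
  \mathcal{B}_p[\gamma]:=\int_\gamma k^p\,ds
\]
of an immersed curve $\gamma$ with curvature $k\geq 0$. We write $\mathcal{L}[\gamma]$ for the length.

\begin{definition}
An immersed curve $\gamma\in W^{2,p}(\R/\Z;\R^3)$ is a \textit{closed $p$-elastica} if, for some $\lambda\in\R$,
\[
  \frac{d}{d\eps}\big(\mathcal{B}_p[\gamma+\eps\eta]+\lambda\mathcal{L}[\gamma+\eps\eta]\big)\Big|_{\eps=0}=0
  \qquad\text{for all }\eta\in C^\infty(\R/\Z;\R^3).
\]
\end{definition}

This notion is invariant under smooth reparameterization, so we allow any period. The purpose of this paper is to give a simple proof of the following result of Gruen \cite[Theorem~1.3]{Gruen}.

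\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$. For all coprime integers $m>2n>0$ there is a closed non-planar $p$-elastica in $\R^3$ which is analytic and embedded, lies on an embedded torus of revolution, and is an $(n,m)$-torus knot. These curves form a countably infinite family, even up to similarity.
\end{theorem}

The case $p=2$ is due to Langer and Singer \cite{LS}, who solved the curvature equation with Jacobi elliptic functions and later showed that these knots are unstable \cite{LS2}. Ivey and Singer \cite{IS} treated Kirchhoff rods in a similar way. For general $p$, the planar $p$-elasticae were classified by Miura and Yoshizawa \cite{MY}, and the regularity and structure of the non-planar ones were determined by Gruen and Miura \cite{GM}.

The proof in \cite{Gruen} follows the strategy of \cite{LS} without elliptic functions. The increments $\Delta z$ and $\Delta\theta$ of height and angle over one period of the curvature are singular integrals there, with an endpoint at the implicitly defined minimal curvature. That proof expands the minimal curvature in several regimes, and extends the period, the solution and $\Delta z$ continuously to the boundary of a parameter domain. It then finds a continuum in $\{\Delta z=0\}$ joining the planar figure-eight to the circle, and computes the limits of $\Delta\theta$ at both ends. The proof below needs none of these steps.

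\subsection{Idea of the proof}
Let $q=\frac{p}{p-1}$, and let $e_r,e_\theta,e_z$ be the orthonormal frame of cylindrical coordinates $(r,\theta,z)$. Along a non-planar $p$-elastica, the binormal multiplied by $k^{p-1}$ is the restriction of a Killing field, and the component of the unit tangent $T$ along the axis of this field is an affine function of $k^p$; see \cite{LS} and \cite[Section~3]{Gruen}. This suggests looking for curves with
\begin{equation}\label{eq:laws}
  \langle T,M\rangle=0,\qquad b\,\langle T,e_z\rangle=w^q-1,\qquad\text{where } M:=c\,e_z+r\,e_\theta,\quad w:=|M|,
\end{equation}
and $b>0$, $c\in(0,1)$ are parameters. The first equation confines $T$ to a plane, so $T$ is described by a single angle $\psi$:
\begin{equation}\label{eq:T}
  T=-\sin\psi\;e_r+\cos\psi\;\frac{r\,e_z-c\,e_\theta}{w}.
\end{equation}
The second equation then reads
\[
  b\cos\psi=\frac{w}{r}\,(w^q-1),\qquad w=\sqrt{r^2+c^2}.
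\]
The key observation is that the right-hand side is an increasing diffeomorphism from $\{r>0\}$ onto $\R$. We can therefore solve for $r$ and \emph{use $\psi$ as the curve parameter}. No differential equation remains to be solved, the period is always $2\pi$, and $\Delta z$ and $\Delta\theta$ are integrals of analytic functions over $[0,\pi]$. To close the curve we only need sign information on the sides of a compact rectangle of parameters $(b,c)$. It comes from one pointwise inequality and Fatou's lemma.

Section~\ref{sec:prelim} introduces the two integrands. In Section~\ref{sec:curves} we define the curves and check directly that they solve the Euler--Lagrange equation, so the motivation above is not used in the proof. Sections~\ref{sec:z} and~\ref{sec:theta} contain the estimates for $\Delta z$ and $\Delta\theta$ and the proof of Theorem~\ref{thm:main}.

The cylindrical coordinates, the two closedness conditions and the embeddedness argument in Lemma~\ref{lem:closed} come from \cite{LS}; see also \cite{IS,Gruen}. The angle $\psi$ is an Euler angle of the Frenet frame, and such angles are a classical tool for rods. Using a topological argument in the parameter plane follows \cite{Gruen}, where a crossing lemma plays the role of the Poincar\'e--Miranda theorem. Our contribution is the parameterization by $\psi$ and the estimates that it makes possible.

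\section{Preliminaries}\label{sec:prelim}

Throughout, $p\in(1,\infty)$ is fixed and $q=\frac{p}{p-1}$. For $c\in(0,1)$ and $r>0$ set
\[
  w:=\sqrt{r^2+c^2},\qquad h_c(r):=\frac{w}{r}\,(w^q-1),\qquad \rho:=\frac{c^2(w^q-1)}{q\,w^q\,r^2}.
\]

\begin{lemma}\label{lem:h}
We have $h_c'(r)=q\,w^{q-1}(1-\rho)>0$, and $h_c$ maps $(0,\infty)$ onto $\R$. Moreover,
\begin{equation}\label{eq:rho}
  0<\rho<\frac{c^2}{w(w+1)}<\frac12\quad\text{and}\quad h_c(r)<q\,w^q\qquad\text{if } w>1.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $h_c'$ follows from $\frac{dw}{dr}=\frac rw$ and $\frac{d}{dr}\frac wr=-\frac{c^2}{wr^2}$. If $w\leq1$, then $\rho\leq0$. If $w>1$, then $w^q-1\leq q\,w^{q-1}(w-1)$ and $r^2>w^2-1>(w-1)^2$, which give \eqref{eq:rho}. So $h_c'>0$ in both cases. Finally, $h_c(r)\to\infty$ as $r\to\infty$, and $h_c(r)\to-\infty$ as $r\to0$ because $c<1$.
\end{proof}

By the implicit function theorem, the equation $h_c(r)=t$, that is
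\begin{equation}\label{eq:implicit}
  w^q=1+t\,\frac rw,
\end{equation}
defines $r$, and with it $w$ and $\rho$, as analytic functions of $(t,c)\in\R\times(0,1)$. The function $r$ is strictly increasing in $t$. Since $0<r<w$, the number $w^q$ lies between $1$ and $1+t$. We define two further analytic functions of $(t,c)$:
\begin{equation}\label{eq:integrands}
  \zeta:=\frac{t\,r}{w\,h_c'(r)}=\frac{t\,r}{q\,w^q(1-\rho)},\qquad
  \omega:=-\frac{c\,\zeta}{r^2}=\frac wc\cdot\frac{\rho}{\rho-1}.
\end{equation}
The quantities $t$, $w-1$, $\rho$, $\zeta$ and $-\omega$ all have the same sign. For $t>0$, the bounds \eqref{eq:rho} and $r<w<w^q$ give $\zeta<2t$ and $|\omega|<\frac{2}{w+1}$. Hence on all of $\R\times(0,1)$,
\begin{equation}\label{eq:bounds}
  \zeta\leq2|t|\qquad\text{and}\qquad\omega\geq-1.
\end{equation}

\begin{lemma}\label{lem:limits}
The following limits hold.
\begin{enumerate}
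  \item[(i)] If $(t,c)\to(t_0,0)$ with $t_0>-1$, then $\zeta\to\frac1q\,t_0(1+t_0)^{-1/p}$ and $\omega\to0$.
  \item[(ii)] If $(t,c)\to(t_0,0)$ with $t_0<-1$, then $\omega\to|t_0|/\sqrt{t_0^2-1}$.
  \item[(iii)] Uniformly in $c\in(0,1)$, we have $\omega\to1$ as $t\to-\infty$ and $\omega\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $w^q\geq\min(1,1+t)$ stays away from zero, so $r/w=\sqrt{1-c^2/w^2}\to1$. By \eqref{eq:implicit}, both $w$ and $r$ tend to $(1+t_0)^{1/q}>0$. Thus $\rho\to0$, and the claim follows from \eqref{eq:integrands}.

For $t<-1$ we have $w<1$, and \eqref{eq:implicit} gives
\[
  \frac rw=\frac{1-w^q}{|t|}<\frac1{|t|},\qquad
  1-\frac1{t^2}<\frac{c^2}{w^2}<1,\qquad
  -\rho=\frac{c^2}{w^2}\cdot\frac wr\cdot\frac{|t|}{q\,w^q}>\frac{t^2-1}{q\,w^q}.
\]
In (ii), the second relation forces $w\to0$. Then $\rho\to-\infty$ and $r/w\to1/|t_0|$, so $c/w\to\sqrt{1-t_0^{-2}}$ and \eqref{eq:integrands} gives the limit of $\omega$. As $t\to-\infty$, the same relations give $c/w\to1$ and $\rho\to-\infty$ uniformly in $c$, so $\omega\to1$. As $t\to\infty$, we have $w^q>t/q$ by \eqref{eq:rho}, so $|\omega|<\frac2{w+1}\to0$ uniformly in $c$.
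\end{proof}

\section{The curves in cylindrical coordinates}\label{sec:curves}

For $b>0$ and $c\in(0,1)$, define the analytic curve $\gamma=\gamma_{b,c}:\R\to\R^3$ by its cylindrical coordinates
\begin{equation}\label{eq:curve}
  r(\psi):=h_c^{-1}(b\cos\psi),\qquad
  \theta(\psi):=\int_0^\psi\omega(b\cos\varphi,c)\,d\varphi,\qquad
  z(\psi):=\int_0^\psi\zeta(b\cos\varphi,c)\,d\varphi.
\end{equation}
Along $\gamma$, all functions from Section~\ref{sec:prelim} are evaluated at $t=b\cos\psi$.

\begin{proposition}\label{prop:elastica}
The curve $\gamma_{b,c}$ is immersed and non-planar, and its curvature is $k=\frac qb\,w^{q-1}>0$. With $T$ the unit tangent, $N$ the principal normal and $'$ the arclength derivative, there is $\lambda\in\R$ such that
\begin{equation}\label{eq:EL}
  p\,(k^{p-1}N)'+\big((2p-1)k^p-\lambda\big)T\quad\text{is constant.}
\end{equation}
\end{proposition}

\begin{proof}
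By \eqref{eq:integrands},
\[
  \frac{d\gamma}{d\psi}=-\frac{b\sin\psi}{h_c'(r)}\,e_r+r\omega\,e_\theta+\zeta\,e_z
  =\frac{b}{h_c'(r)}\left(-\sin\psi\;e_r+\cos\psi\;\frac{r\,e_z-c\,e_\theta}{w}\right).
\]
The vector in parentheses has length one. So $\gamma$ is immersed and $T$ is given by \eqref{eq:T}. Together with \eqref{eq:implicit}, this shows that \eqref{eq:laws} holds.

Since $M=c\,e_z+e_z\times\gamma$, we have $M'=e_z\times T$. Differentiating $\langle T,M\rangle=0$ therefore gives $\langle T',M\rangle=0$. Also $\langle T',T\rangle=0$, so $T'=kN$ for the unit vector $N:=\frac1w\,T\times M$ and some continuous real function $k$. Next,
\[
  w'=\tfrac1w\langle M,e_z\times T\rangle=\langle N,e_z\rangle,
\]
so differentiating the second equation in \eqref{eq:laws} yields $b\,k\,w'=q\,w^{q-1}w'$. As $w'$ vanishes only for $\psi\in\pi\Z$, continuity gives $k=\frac qb\,w^{q-1}>0$ everywhere. Hence $k$ is the curvature and $N$ is the principal normal. The binormal $T\times N=-M/w$ has the non-constant vertical component $-c/w$, so $\gamma$ is non-planar.

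Finally, using $N\times M=-wT$ and \eqref{eq:laws},
\[
  (wN)'=kN\times M+T\times(e_z\times T)=e_z-\big(kw+\langle T,e_z\rangle\big)T=e_z-\frac{(q+1)w^q-1}{b}\,T.
\]
Put $\mu:=(q/b)^{p-1}$, so that $k^{p-1}=\mu w$ and $k^p=\mu q\,w^q/b$. Multiplying the last identity by $p\mu$ and using $p(q+1)/q=2p-1$, we obtain \eqref{eq:EL} with $\lambda=p\mu/b$ and constant $p\mu\,e_z$.
\end{proof}

The integrands in \eqref{eq:curve} are even and $2\pi$-periodic in $\varphi$. When $\psi$ increases by $2\pi$, the coordinates $z$ and $\theta$ therefore change by
\[
  \Delta z(b,c):=2\int_0^\pi\zeta(b\cos\psi,c)\,d\psi,\qquad
  \Delta\theta(b,c):=2\int_0^\pi\omega(b\cos\psi,c)\,d\psi.
\]
These formulae define continuous functions on $[0,\infty)\times(0,1)$, and both vanish for $b=0$.

\begin{lemma}\label{lem:closed}
Let $b>0$ and $c\in(0,1)$ satisfy $\Delta z(b,c)=0$ and $\Delta\theta(b,c)=2\pi\frac nm$, where $m,n$ are coprime positive integers. Then $\gamma_{b,c}:\R/2\pi m\Z\to\R^3$ is a closed $p$-elastica. It is embedded, lies on an embedded torus of revolution, and is an $(n,m)$-torus knot.
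\end{lemma}

\begin{proof}
The curve is $2\pi m$-periodic, so it is a closed $p$-elastica by Propositions~\ref{prop:elastica} and~\ref{prop:variation}.

Consider the $2\pi$-periodic profile $\psi\mapsto(r(\psi),z(\psi))$ in the half-plane $\{r>0\}$. It is regular, because $\frac{dr}{d\psi}$ vanishes only where $\sin\psi=0$, and $\frac{dz}{d\psi}$ has the sign of $\cos\psi$. The function $z$ increases on $[0,\frac\pi2]$ and decreases on $[\frac\pi2,\pi]$, both strictly, and $z(0)=z(\pi)=0$. Hence $z>0$ on $(0,\pi)$. Since $z$ is odd, while $r$ is even and strictly decreasing on $[0,\pi]$, the profile is a simple closed curve.

Rotating the profile about the $z$-axis gives an embedded torus with coordinates $(\psi,\theta)\in(\R/2\pi\Z)^2$. This torus is isotopic to a round one, since the profile is isotopic to a circle in the half-plane. On it, $\gamma_{b,c}$ is the curve $\theta=\frac nm\psi+f(\psi)$ with $f$ smooth and $2\pi$-periodic. The diffeomorphisms $(\psi,\theta)\mapsto(\psi,\theta-\sigma f(\psi))$, $\sigma\in[0,1]$, deform it into the line $\theta=\frac nm\psi$, $\psi\in\R/2\pi m\Z$. This line is embedded because $\gcd(n,m)=1$, and it is the $(n,m)$-torus knot.
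\end{proof}

\section{The function \texorpdfstring{$\Delta z$}{Delta z}}\label{sec:z}

We need the sign of $\Delta z$ for $c$ close to $1$, and near the single boundary point $(b,c)=(1,0)$.

\begin{lemma}\label{lem:top}
Let $b_1>0$ and $c\in(0,1)$ satisfy $q(1+b_1)^2(1-c^2)<1$. Then $\Delta z(b,c)\geq0$ for all $b\in[0,b_1]$.
\end{lemma}

\begin{proof}
Let $|t|\leq b_1$. Then $w^q\leq1+b_1$, and the mean value theorem for $u\mapsto u^q$ gives $|w^{2q}-1|\leq q(1+b_1)^2|w^2-1|$. Consequently
\[
  r^2-(1-c^2)w^{2q}=(w^2-1)-(1-c^2)(w^{2q}-1)
\]
has the sign of $w-1$, which is the sign of $t$. In other words, $t\,r/w^q\geq t\sqrt{1-c^2}$. Moreover $\frac{t}{1-\rho}\geq t$, because $t\rho\geq0$ and $\rho<1$. By \eqref{eq:integrands} we conclude that
\[
  q\,\zeta(t,c)\geq t\sqrt{1-c^2}\qquad\text{for }|t|\leq b_1.
\]
Now put $t=b\cos\psi$ and integrate over $[0,\pi]$.
\end{proof}

\begin{lemma}\label{lem:borderline}
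If $(b_j,c_j)\to(1,0)$, then $\limsup_j\Delta z(b_j,c_j)<0$.
\end{lemma}

\begin{proof}
The integrands are uniformly bounded above by \eqref{eq:bounds}. Fatou's lemma and Lemma~\ref{lem:limits}(i) give
\[
  \limsup_j\Delta z(b_j,c_j)\leq\frac2q\int_0^\pi\frac{\cos\psi}{(1+\cos\psi)^{1/p}}\,d\psi<\frac2q\int_0^\pi\cos\psi\,d\psi=0.
\]
The first integral may be $-\infty$. The strict inequality holds because $x(1+x)^{-1/p}<x$ for all $x>-1$ with $x\neq0$.
\end{proof}

\section{The function \texorpdfstring{$\Delta\theta$}{Delta theta}}\label{sec:theta}

\begin{lemma}\label{lem:theta}
Let $(b_j,c_j)$ be a sequence in $[0,\infty)\times(0,1)$.
\begin{enumerate}
  \item[(i)] If $c_j\to0$ and $b_j\to b\in[0,1)$, then $\Delta\theta(b_j,c_j)\to0$.
  \item[(ii)] If $c_j\to0$ and $b_j\to b\in(1,\infty)$, then $\liminf_j\Delta\theta(b_j,c_j)\geq\pi$.
  \item[(iii)] If $b_j\to\infty$, then $\liminf_j\Delta\theta(b_j,c_j)\geq\pi$.
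\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:limits}(i), $\omega$ extends continuously by zero to $(-1,\infty)\times\{0\}$. So in (i) the integrands tend to zero uniformly. In the other two cases we use Fatou's lemma, which applies since $\omega\geq-1$. In (ii), Lemma~\ref{lem:limits}(i),(ii) and the substitution $u=b\sin\psi$ give
\[
  \liminf_j\Delta\theta(b_j,c_j)\geq2\int_{\arccos(-1/b)}^\pi\frac{b\,|\cos\psi|}{\sqrt{b^2\cos^2\psi-1}}\,d\psi
  =2\int_0^{\sqrt{b^2-1}}\frac{du}{\sqrt{b^2-1-u^2}}=\pi.
\]
In (iii), the integrands tend to $0$ on $[0,\frac\pi2)$ and to $1$ on $(\frac\pi2,\pi]$ by Lemma~\ref{lem:limits}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix coprime integers $m>2n>0$. Then $2\pi\frac nm\in(0,\pi)$. Set $F:=\Delta\theta-2\pi\frac nm$.

\textbf{Step 1: Choice of a rectangle.}
By Lemma~\ref{lem:theta}(iii), there is $b_1>0$ such that
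\begin{equation}\label{eq:sides}
  F(0,c)<0<F(b_1,c)\qquad\text{for all }c\in(0,1).
\end{equation}
By Lemma~\ref{lem:top}, there is $c_1\in(0,1)$ such that $\Delta z(b,c_1)\geq0$ for all $b\in[0,b_1]$. We claim that there is $c_0\in(0,c_1)$ such that
\begin{equation}\label{eq:bottom}
  F(b,c_0)\neq0\qquad\text{for all }b\in[0,b_1]\text{ with }\Delta z(b,c_0)\geq0.
\end{equation}
Otherwise there are $c_j\to0$ and $b_j\to b\in[0,b_1]$ with $\Delta\theta(b_j,c_j)=2\pi\frac nm$ and $\Delta z(b_j,c_j)\geq0$. Lemma~\ref{lem:theta}(i) excludes $b<1$, Lemma~\ref{lem:theta}(ii) excludes $b>1$, and Lemma~\ref{lem:borderline} excludes $b=1$. This proves the claim.

\textbf{Step 2: Solving the closedness conditions.}
On $[0,b_1]\times[c_0,c_1]$ consider
\[
  G(b,c):=\Delta z(b,c)-K(c_1-c)\,|F(b,c)|,\qquad K>0.
\]
Then $G(\cdot,c_1)\geq0$. By \eqref{eq:bottom}, $|F(\cdot,c_0)|$ is bounded away from zero on the compact set $\{b\in[0,b_1]:\Delta z(b,c_0)\geq0\}$. Hence $G(\cdot,c_0)\leq0$ on $[0,b_1]$ if $K$ is large. Together with \eqref{eq:sides}, these are the hypotheses of the Poincar\'e--Miranda theorem (Theorem~\ref{thm:PM}), so $F$ and $G$ have a common zero $(b,c)$. At this point $\Delta\theta=2\pi\frac nm$ and $\Delta z=0$, and $b>0$ by \eqref{eq:sides}.

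\textbf{Step 3: Conclusion.}
By Proposition~\ref{prop:elastica} and Lemma~\ref{lem:closed}, the analytic curve $\gamma_{b,c}$ has all the required properties. Its curvature is a strictly increasing function of $\cos\psi$, so it has exactly $m$ maximum points on $\R/2\pi m\Z$. Curves with different $m$ are therefore not similar, and the family is infinite up to similarity.
\end{proof}

\begin{remark}
The mirror image of a closed $p$-elastica is again one, so both chiralities of each knot occur. Like the proof in \cite{Gruen}, the argument gives no information on uniqueness or stability.
\end{remark}

\appendix
\section{Classical results}

The first variation of $\mathcal{B}_p$ is well known (see \cite{MY,GM}). We include the short computation in the case that we need.

\begin{proposition}\label{prop:variation}
A smooth closed immersed curve in $\R^3$ with $k>0$ that satisfies \eqref{eq:EL} is a closed $p$-elastica.
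\end{proposition}

\begin{proof}
In any parameterization, $\mathcal{B}_p[\gamma]=\int|\gamma'\times\gamma''|^p|\gamma'|^{1-3p}$ and $\mathcal{L}[\gamma]=\int|\gamma'|$. Let $\gamma$ be parameterized by arclength, and let $\eta$ be smooth with the same period. Along $\gamma+\eps\eta$, the derivatives of $|\gamma'|$ and $|\gamma'\times\gamma''|$ at $\eps=0$ are $\langle T,\eta'\rangle$ and $k\langle T,\eta'\rangle+\langle N,\eta''\rangle$. So the first variation of $\mathcal{B}_p+\lambda\mathcal{L}$ is
\[
  \int p\,k^{p-1}\langle N,\eta''\rangle+\big((1-2p)k^p+\lambda\big)\langle T,\eta'\rangle\,ds
  =-\int\big\langle p\,(k^{p-1}N)'+\big((2p-1)k^p-\lambda\big)T,\ \eta'\big\rangle\,ds.
\]
This vanishes by \eqref{eq:EL}, since $\int\eta'\,ds=0$.
\end{proof}

\begin{theorem}[Poincar\'e--Miranda \cite{Miranda,Kulpa}]\label{thm:PM}
Let $F,G:[b_0,b_1]\times[c_0,c_1]\to\R$ be continuous. Suppose that $F(b_0,\cdot)\leq0\leq F(b_1,\cdot)$ and $G(\cdot,c_0)\leq0\leq G(\cdot,c_1)$. Then $F$ and $G$ have a common zero.
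\end{theorem}

\end{document}
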